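# Optimal error bounds for approximate eigenvalues and singular values from residual norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Rayleigh–Ritz process returns Ritz values together with their residual norms. Haas and Nakatsukasa used these quantities, with gap information, to obtain a quadratic error bound for each sufficiently separated Ritz value. We find the best possible bound. For arbitrary Ritz values, residual norms and spectrum of the complementary block, we determine the exact interval over which each eigenvalue can range. No separation or smallness assumption is needed. The endpoints are characterized by explicit scalar inequalities, and in the usual applications they are eigenvalues of arrowhead matrices. We also find the optimal bounds for singular values when one residual block vanishes, as in the randomized SVD, and for separated leading singular values when neither does. For clustered singular values of real matrices with two residual blocks, we prove that evaluating the optimal bound is NP-hard.

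## 1. Introduction

Large symmetric eigenvalue problems are usually solved by building a low-dimensional subspace and extracting approximations from it with the Rayleigh–Ritz (RR) process [13]. Singular values are treated similarly, by Petrov–Galerkin projection or the randomized SVD [4]. The accuracy of the output must then be judged from a few computable numbers, chiefly the residual norms.

Haas and Nakatsukasa [3] bounded the error in a Ritz value by roughly its squared residual norm divided by its distance to the unwanted part of the spectrum. Their bound is sharp as the residuals tend to zero with distinct Ritz values held fixed. For finite residuals it is not attained, and it applies only under separation conditions. In this paper we determine exactly what the same kind of information implies about each eigenvalue.

**Notation.** Matrices are real, $X_j$ is the $j$th column of $X$, and $\mathbf e_s$ is a coordinate vector. A subscript set $J$ selects entries of a vector, columns of $E$, or a principal submatrix of a diagonal matrix. We write $X\succeq Y$ if $X-Y$ is positive semidefinite, and $d^\pm=\max(\pm d,0)$. Eigenvalues are in nondecreasing order and singular values in nonincreasing order. Finally,

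$$\psi(g,\rho)=\tfrac12\Big(\sqrt{g^2+4\rho^2}-g\Big),\qquad \psi(+\infty,\rho)=0 .$$

For $g>0$ we have $\psi(g,\rho)\le\min(\rho,\rho^2/g)$.

**Perturbed matrix and available information.** In an orthonormal basis that begins with the Ritz vectors, a symmetric matrix of order $n=k+N$ takes the form

$$A=\begin{bmatrix}\widehat\Lambda&E^T\\E&A_2\end{bmatrix},\qquad \widehat\Lambda=\operatorname{diag}(\theta_1,\dots,\theta_k),\quad \theta_1\le\dots\le\theta_k. \tag{1.1}$$

The residual norms are $r_j=\|E_j\|_2$. Let $\mu_1\le\dots\le\mu_N$ be the eigenvalues of $A_2$, and set $\mathrm{Gap}_i=\min_s|\theta_i-\mu_s|$. We use the conventions $\theta_0=\mu_0=-\infty$ and $\mu_{N+1}=+\infty$.

Let $\mathcal A$ be the set of all matrices (1.1) with prescribed $\theta_j$, $r_j$ and $\mu_s$. The best possible bounds for the $\ell$th eigenvalue are

$$L_\ell=\min_{A\in\mathcal A}\lambda_\ell(A),\qquad U_\ell=\max_{A\in\mathcal A}\lambda_\ell(A).$$

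If exactly $q$ of the $\mu_s$ are smaller than $\theta_i$, we pair $\theta_i$ with $\lambda_{i+q}$. This pairing is one-to-one. In practice one knows only bounds on the $\mu_s$. Since $\lambda_\ell(A)$ is monotone in $A_2$, lower bounds may be substituted in $L_\ell$ and upper bounds in $U_\ell$.

**Literature review.** The main theorem of [3] states that $A$ has an eigenvalue $\lambda$ with

$$|\lambda-\theta_i|\le\frac{r_i^2}{G_i},\qquad G_i=\mathrm{Gap}_i-r_i-\sum_{j\ne i}\frac{r_j^2}{|\theta_i-\theta_j|-r_i}, \tag{1.2}$$

provided that $|\theta_i-\theta_j|>r_i$ for all $j\neq i$ and $G_i>0$. Variants for clusters and for singular values are given in [3, Thms. 2 and 3].

Improving on Mathias [11], Li and Li [10] proved the bound $\psi(\mathrm{Gap}_i,\|E\|_2)$. The 2025 appendix to their paper discusses its use with a $1\times1$ leading block, which puts $r_i$ in place of $\|E\|_2$ but involves a different, typically smaller gap. Zhang and Li [14] recently extended the Li–Li bound to unitarily invariant norms, and Hrobat and Nakatsukasa [6] extended quadratic bounds to commutator perturbations.

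An older line of work assumes a lower bound on $\lambda_{k+1}(A)$ instead of information on $A_2$. It includes Kato's bounds [8] and Ovtchinnikov's cluster robust estimates [12]. Lehmann's bounds [1, 9] are optimal in that setting, but they need the whole Gram matrix $E^TE$. To our knowledge, the optimal bounds in terms of the individual residual norms have not been found before.

**Key contributions.** Theorem 1 determines $L_\ell$ and $U_\ell$ for all data. No valid bound on $\lambda_\ell$ that uses these data can therefore be better. To illustrate it, suppose that only $A_2\succeq\mu I$ is known. The optimal lower bound is then

$$\lambda_i(A)\ \ge\ \max_{\substack{J\subseteq\{1,\dots,k\}\\ t:=|J|-k+i\ \ge 1}}\ \lambda_{\min}\begin{bmatrix}\widehat\Lambda_J&r_J/\sqrt t\\ r_J^T/\sqrt t&\mu\end{bmatrix}. \tag{1.3}$$

No search over subsets is needed to evaluate this; sorting and bisection suffice. We also give a closed-form bound that strictly improves (1.2) and has no separation conditions. Theorem 2 is the optimal bound when the gap is known for $A$ rather than $A_2$, and Theorems 3–5 treat singular values.

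Section 2 solves an auxiliary problem on sums of rank-one matrices. Sections 3 and 4 apply it to eigenvalues and singular values, and Section 5 gives examples.

## 2. Basic approach

As in [10, 11], we count eigenvalues with a Schur complement. We eliminate the Ritz block, so that each residual becomes a rank-one term of known size and unknown direction.

**Lemma 1.** *Write $E_j=r_ju_j$ with unit vectors $u_j$. Let $x\notin\{\theta_1,\dots,\theta_k\}$ and $p=\#\{j:\theta_j<x\}$. Then $A-xI$ is congruent to $(\widehat\Lambda-xI)\oplus S(x)$, where*

$$S(x)=A_2-xI-\sum_{j=1}^k\frac{r_j^2}{\theta_j-x}\,u_ju_j^T. \tag{2.1}$$

*In particular, $\lambda_\ell(A)\le x$ if and only if $S(x)$ has at least $\ell-p$ nonpositive eigenvalues.*

*Proof.* Apply block Gaussian elimination and Sylvester's law of inertia. ∎

To choose the directions we use Horn's theorem [5]: if a real vector $\omega$ majorizes a vector $a$, then some real symmetric matrix has eigenvalues $\omega$ and diagonal $a$. Here majorization means that the totals agree and that, for every $q$, the sum of the $q$ largest entries of $\omega$ is at least that of $a$. The following consequence is familiar in frame theory; see [2]. Finite lists are padded with zeros throughout.

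**Lemma 2.** *Let $a_1\ge a_2\ge\dots\ge0$ be a finite list, and let $C\succeq0$ be $m\times m$ with eigenvalues $\gamma_1\ge\dots\ge\gamma_m$.*

*(a) If $\sum_{j>q}\gamma_j\le\sum_{j>q}a_j$ for $0\le q<m$, there are unit vectors $u_j\in\mathbb R^m$ with $\sum_j a_ju_ju_j^T\succeq C$.*

*(b) If $\sum_{j\le q}a_j\le\sum_{j\le q}\gamma_j$ for all $q\ge1$, there are unit vectors $u_j\in\mathbb R^m$ with $\sum_j a_ju_ju_j^T\preceq C$.*

*Proof.* In case (a), increase $\gamma_1$ until the total equals $\sum a_j$. In case (b), decrease $\gamma_m,\gamma_{m-1},\dots$ in turn, never below zero, until the total equals $\sum a_j$. In both cases the new list $\omega$ majorizes $a$.

Let $C'$ have the eigenvectors of $C$ and the eigenvalues $\omega$. Then $C'\succeq C$ in case (a) and $C'\preceq C$ in case (b). The matrix given by Horn's theorem is positive semidefinite of rank at most $m$, so it equals $Z^TZ$ for some $Z$ with $m$ rows. After multiplying $Z$ on the left by an orthogonal matrix, we have $ZZ^T=C'$. The columns of $Z$ have the form $\sqrt{a_j}\,u_j$. ∎

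We now define the test on which our results rest. Let $d\in\mathbb R^N$ and $w\in\mathbb R^k$. Sort $d$ so that $d_1\le\dots\le d_N$, and set $d_s^-=0$ for $s>N$. Let $a_1\ge a_2\ge\cdots$ be the positive entries of $w$, and let $b_1\ge b_2\ge\cdots$ be the absolute values of its negative entries.

**Definition.** The condition $T_m(d,w)$ is true for $m\le0$ and false for $m>N$. For $1\le m\le N$ it means that

$$\sum_{s=1}^t d_s^+\le\sum_{j>m-t}a_j\qquad(t=1,\dots,m), \tag{2.2}$$

and, only in the case $m=N$, also that

$$\sum_{s=1}^N d_s^++\tau\le\sum_j a_j,\qquad\text{where}\quad \tau=\max_{q\ge0}\sum_{j=1}^q(b_j-d_j^-). \tag{2.3}$$

**Lemma 3.** *Let $D$ be symmetric with eigenvalues $d_1,\dots,d_N$. There are unit vectors $u_j$ for which $D-\sum_jw_ju_ju_j^T$ has at least $m$ nonpositive eigenvalues if and only if $T_m(d,w)$ holds.*

When all weights have the same sign, Fickus, Marks and Poteet [2] describe the full set of spectra of such matrices. We need both signs, and give a direct proof.

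*Proof.* We may assume $1\le m\le N$ and $D=\operatorname{diag}(d_1,\dots,d_N)$. After relabeling the vectors, the matrix is $D+B-W$, with $W=\sum a_ju_ju_j^T$ and $B=\sum b_jv_jv_j^T$.

*Necessity of (2.2).* Suppose that $D+B-W$ is negative semidefinite on a subspace of dimension $m$. Within it choose a $t$-dimensional subspace orthogonal to $u_1,\dots,u_{m-t}$. Let $D'$ and $W'$ be the compressions of $D$ and $W$ to this subspace. Then $W'\succeq D'$ and $W'\succeq0$. Cauchy interlacing gives $\lambda_s(D')\ge d_s$, so $\lambda_s(W')\ge d_s^+$. Hence

$$\sum_{s\le t}d_s^+\le\operatorname{tr}W'\le\sum_{j>m-t}a_j .$$

*Necessity of (2.3).* Let $m=N$, so that $D+B\preceq W$, and fix $q\geq 0$. Let $V_+$ be the span of the eigenvectors of $D$ with positive eigenvalues, and put $V=V_++\operatorname{span}(v_1,\dots,v_q)$. The orthogonal complement of $V_+$ in $V$ has dimension at most $q$. So the compression of $D$ to $V$ has trace at least $\sum_sd_s^+-\sum_{s\le q}d_s^-$. The compression of $B$ has trace at least $\sum_{j\le q}b_j$, and that of $W$ has trace at most $\sum_ja_j$. Comparing traces and maximizing over $q$ gives (2.3).

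*Sufficiency for $m<N$.* Take every $v_j=\mathbf e_N$. By (2.2) and Lemma 2(a), we can choose the $u_j$ in $\operatorname{span}(\mathbf e_1,\dots,\mathbf e_m)$ so that $W\succeq\operatorname{diag}(d_1^+,\dots,d_m^+)$ on that subspace. There $D+B-W$ is negative semidefinite.

*Sufficiency for $m=N$.* We first construct $C\succeq0$ such that

- $C$ has eigenvalues $d_1^-+\tau,\ d_2^-,\dots,d_N^-$;
- $D+C$ has eigenvalues $d_1^+,\dots,d_{N-1}^+,\ d_N^++\tau$.

If $d_N\le0$, take $C=-D+\tau\mathbf e_1\mathbf e_1^T$. If $d_1\ge0$, take $C=\tau\mathbf e_N\mathbf e_N^T$. Otherwise $d_1<0<d_N$, and we take

$$C=\sum_{s=2}^{N-1}d_s^-\mathbf e_s\mathbf e_s^T+(\tau-d_1)zz^T$$

with a unit vector $z\in\operatorname{span}(\mathbf e_1,\mathbf e_N)$. On this plane $D+C$ has trace $d_N+\tau$. Its determinant there is $\tau d_N\ge0$ for $z=\mathbf e_1$, and $d_1(d_N+\tau-d_1)<0$ for $z=\mathbf e_N$. By continuity some $z$ makes the determinant zero. The two eigenvalues are then $0$ and $d_N+\tau$, as required.

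By the definition of $\tau$ and Lemma 2(b), we can choose the $v_j$ so that $B\preceq C$. By (2.2) for $t<N$, (2.3) and Lemma 2(a), we can choose the $u_j$ so that $W\succeq D+C$. Hence $D+B-W\preceq0$. ∎

To obtain closed formulas we restate the test in terms of subsets.

**Lemma 4.** *Let $m<N$, and let $P$ be an index set with $w_j\ge0$ for $j\in P$ and $w_j\le0$ for $j\notin P$. Then $T_m(d,w)$ fails if and only if some $J\subseteq P$ satisfies*

$$t:=m-|P\setminus J|\ge1\qquad\text{and}\qquad\sum_{j\in J}w_j<\sum_{s=1}^td_s^+ .$$

*Proof.* For such a $J$ we have $1\le t\le m$ and $\sum_{j>m-t}a_j\le\sum_{j\in J}w_j$, so (2.2) fails. Conversely, suppose that (2.2) fails at $t'$. Remove from $P$ the $\min(m-t',|P|)$ indices of largest weight. The remaining set $J$ has $\sum_{j\in J}w_j=\sum_{j>m-t'}a_j$ and $t\ge t'$. ∎

## 3. Error bounds for Ritz values

### 3.1. The exact range of each eigenvalue

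The following theorem is our main result.

**Theorem 1.** *Let the $\theta_j$, $r_j\ge0$ and $\mu_s$ be arbitrary, and let $1\le\ell\le n$. Then*

$$\{\lambda_\ell(A):A\in\mathcal A\}=[L_\ell,U_\ell].$$

*For $x\notin\{\theta_1,\dots,\theta_k\}$, define*

$$p=\#\{j:\theta_j<x\},\qquad d_s=\mu_s-x,\qquad w_j=\frac{r_j^2}{\theta_j-x}.$$

*Then the endpoints are determined by*

$$L_\ell\le x\iff T_{\ell-p}(d,w),\qquad\quad U_\ell\ge x\iff T_{N+1-\ell+p}(-d,-w). \tag{3.1}$$

*If $\ell<N$, then moreover*

$$L_\ell=\max_{J,h}\ \lambda_{\min}\begin{bmatrix}\widehat\Lambda_J&r_J/\sqrt h\\ r_J^T/\sqrt h&(\mu_{t-h+1}+\dots+\mu_t)/h\end{bmatrix}, \tag{3.2}$$

*where $J$ ranges over the subsets of $\{1,\dots,k\}$ with $t:=|J|-k+\ell\ge1$, and $1\le h\le t$.*

*Proof.* We may take $A_2$ diagonal. Then $\lambda_\ell(A)$ is a continuous function of the unit vectors $u_1,\dots,u_k$. For $N\ge2$ these range over a compact connected set. For $N=1$ their signs do not affect the spectrum. In both cases the range of $\lambda_\ell$ is a closed interval.

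The first equivalence in (3.1) follows from Lemmas 1 and 3 with $D=A_2-xI$. The second is the first applied to $\lambda_{n+1-\ell}(-A)$ and $-x$, since $k-p$ of the numbers $-\theta_j$ lie below $-x$.

Now let $\ell<N$. Apply Lemma 4 with $m=\ell-p$ and $P=\{j:\theta_j>x\}$, so that $m-|P\setminus J|=|J|-k+\ell$. It shows that $x<L_\ell$ if and only if some admissible $J\subseteq P$ has $\sum_{j\in J}w_j<\sum_{s\le t}d_s^+$. The left side is nonnegative and the $d_s$ are nondecreasing. So this inequality holds exactly when

$$\sum_{j\in J}\frac{r_j^2}{\theta_j-x}<\sum_{s=t-h+1}^t(\mu_s-x)\qquad\text{for some }1\le h\le t. \tag{3.3}$$

By a Schur complement, $J\subseteq P$ and the inequality in (3.3) together say that the matrix in (3.2), minus $xI$, is positive definite. Thus, with finitely many exceptions, a number $x$ lies below one side of (3.2) if and only if it lies below the other. The two sides are therefore equal. ∎

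Each test in (3.1) needs one sort of $k$ numbers and $O(n)$ further operations, so both endpoints can be computed by bisection. The worst-case error of $\theta_i$, paired with $\lambda_\ell$, is exactly $\max(\theta_i-L_\ell,\ U_\ell-\theta_i)$. The necessity proofs hold equally over $\mathbb C$, so complex Hermitian matrices give the same intervals.

### 3.2. Well separated Ritz values

We first give a closed-form bound. Discarding rows and columns by interlacing, as we do in its proof, is also the method of [10].

**Corollary 1.** *Let $q=\#\{s:\mu_s<\theta_i\}$ and $\ell=i+q$. Let $\mathcal I$ be a set of consecutive indices containing every $j$ with $\theta_j=\theta_i$, and define*

$$g_+=\mu_{q+1}-\theta_i-\sum_{j>\max\mathcal I}\frac{r_j^2}{\theta_j-\theta_i},\qquad g_-=\theta_i-\mu_q-\sum_{j<\min\mathcal I}\frac{r_j^2}{\theta_i-\theta_j}.$$

*Then, whatever the signs of $g_\pm$,*

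$$-\psi(g_+,\|E_{\mathcal I}\|_2)\le\lambda_\ell(A)-\theta_i\le\psi(g_-,\|E_{\mathcal I}\|_2). \tag{3.4}$$

*Proof.* Diagonalize $A_2$ and delete the rows and columns containing $\theta_1,\dots,\theta_{i-1}$ and $\mu_1,\dots,\mu_q$. The resulting matrix $A'$ satisfies $\lambda_\ell(A)\ge\lambda_{\min}(A')$ by interlacing. If $q=N$, then $\lambda_{\min}(A')=\theta_i$.

Otherwise put $\rho=\|E_{\mathcal I}\|_2$ and $x=\theta_i-\epsilon$, where $\epsilon>\psi(g_+,\rho)$. The Schur complement (2.1) of $A'-xI$ is at least $(g_++\epsilon-\rho^2/\epsilon)I$, which is positive definite. Hence $\lambda_{\min}(A')>x$, and the lower bound follows. The upper bound is proved in the same way, retaining only $\theta_1,\dots,\theta_i$ and $\mu_1,\dots,\mu_q$. ∎

Suppose that the hypotheses of (1.2) hold, and take $\mathcal I=\{i\}$. Then $g_\pm\ge G_i+r_i$, so (3.4) is strictly better than (1.2) whenever $r_i>0$. A general $\mathcal I$ improves [3, Thm. 2] in the same way, because the denominator there is at most $g_\pm$. The choice $\mathcal I=\{1,\dots,k\}$ recovers the Li–Li bound. Note that only Ritz values above $\theta_i$ enter the lower bound, and only those below it enter the upper bound.

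For a separated Ritz value, a single term of (3.2) gives the optimum.

**Corollary 2.** *With $q$ and $\ell$ as above, assume $q\le N-2$ and let*

$$\xi=\lambda_{\min}\begin{bmatrix}\widehat\Lambda_J&r_J\\r_J^T&\mu_{q+1}\end{bmatrix},\qquad J=\{i,\dots,k\}.$$

*Then $L_\ell\ge\xi$. Equality holds if $\xi\ge\max(\theta_{i-1},\mu_q)$, and in particular under the hypotheses of (1.2).*

*Proof.* For $x<\xi$, the Schur complement of the matrix $A'-xI$ above is at least

$$\Big(\mu_{q+1}-x-\sum_{j\ge i}\frac{r_j^2}{\theta_j-x}\Big)I,$$

which is positive definite. Hence $L_\ell\ge\xi$.

For equality, take $A_2$ diagonal, $E_j=r_j\mathbf e_{q+1}$ for $j\ge i$, and $E_j=r_j\mathbf e_N$ for $j<i$. Then $A$ splits into blocks. Among its eigenvalues are $\xi$, the numbers $\mu_1,\dots,\mu_q$, and $i-1$ further eigenvalues not exceeding $\theta_{i-1}$. So $\lambda_\ell(A)\le\xi$.

Under the hypotheses of (1.2), Corollary 1 applied to the arrowhead matrix gives $\xi\ge\theta_i-r_i>\max(\theta_{i-1},\mu_q)$. ∎

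The bound (1.2) asserts only that some eigenvalue is close to $\theta_i$. Under its hypotheses, however, $\lambda_\ell$ is the closest one. To see this, delete the $i$th row and column of $A$. For $|x-\theta_i|\le r_i$, the Schur complement (2.1) of the remaining matrix has smallest singular value at least $G_i>0$. So that matrix has no eigenvalue in $[\theta_i-r_i,\theta_i+r_i]$. By interlacing $A$ has at most one there, and by (3.4) it is $\lambda_\ell$. Theorem 1 is thus optimal for this reading of (1.2) as well.

### 3.3. Clusters of Ritz values

**Corollary 3.** *If $A_2\succeq\mu I$, then (1.3) holds for $1\le i\le k$. If $N>i$, equality holds for $A_2=\mu I$ and some $E$ with the prescribed column norms.*

*Proof.* Replace $A_2$ by $\mu I$, and append decoupled eigenvalues $\mu$ until $N>i$. Neither step increases $\lambda_i$. Now apply (3.2). When all $\mu_s$ are equal, (3.3) shows that $h=t$ is the best choice. ∎

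For example, let all Ritz values equal $\theta$, and order the residuals so that $r_1\ge\dots\ge r_k$. For $N>i$ the worst-case error is exactly

$$\max\,(\theta-\lambda_i)=\psi(\mu-\theta,\rho_i),\qquad \rho_i^2=\min_{0\le q<i}\ \frac1{i-q}\sum_{j>q}r_j^2. \tag{3.5}$$

In the worst case the $q$ largest residuals each move one eigenvalue, and the others are spread evenly over $i-q$ further directions.

### 3.4. A gap known for the whole matrix

A lower bound on $\lambda_{k+1}(A)$ is a weaker assumption than the same bound on $A_2$. The optimal estimate in this setting follows from the same lemmas.

**Theorem 2.** *Suppose that $\theta_k<\beta\le\lambda_{k+1}(A)$, and let $z_j=r_j/\sqrt{\beta-\theta_j}$. Then, for $1\le i\le k$,*

$$\lambda_i(A)\ge\max_{J:\ t:=|J|-k+i\ge1}\ \lambda_{\min}\Big(\widehat\Lambda_J-\frac1t\,z_Jz_J^T\Big). \tag{3.6}$$

*If $N>i$, equality holds for some matrix with these Ritz values and residual norms that satisfies the hypothesis.*

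*Proof.* By Lemma 1 at $x=\beta$, the hypothesis is equivalent to $A_2\succeq\beta I-\sum_jz_j^2u_ju_j^T$. By monotonicity we may assume equality here. We may also append decoupled eigenvalues $\beta$ until $N>i$. For $x<\beta$, formula (2.1) becomes

$$S(x)=(\beta-x)\Big(I-\sum_j\frac{z_j^2}{\theta_j-x}u_ju_j^T\Big).$$

By Lemmas 1, 3 and 4, $\lambda_i>x$ holds for all choices of the $u_j$ if and only if some admissible $J$ has $\theta_j>x$ for all $j\in J$ and $\sum_{j\in J}z_j^2/(\theta_j-x)<t$. This says precisely that $\widehat\Lambda_J-z_Jz_J^T/t-xI$ is positive definite. Both sides of (3.6) are less than $\beta$, so the result follows. ∎

The single choice $J=\{i,\dots,k\}$, weakened by Weyl's inequality, gives $\theta_i-\lambda_i\le\sum_{j\ge i}r_j^2/(\beta-\theta_j)$, a bound that goes back to Kato [8]. If the whole of $E^TE$ is available, Lehmann's bounds are at least as good as (3.6).

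## 4. Error bounds for singular values

Petrov–Galerkin projection leads to a possibly rectangular matrix

$$A=\begin{bmatrix}\widehat\Sigma&E^T\\F&A_2\end{bmatrix},\qquad\widehat\Sigma=\operatorname{diag}(\theta_1,\dots,\theta_k). \tag{4.1}$$

In this section $\theta_1\ge\dots\ge\theta_k\ge0$ and $\theta_0=+\infty$. We write $e_j=\|E_j\|_2$ and $f_j=\|F_j\|_2$. Interlacing gives $\sigma_i\ge\theta_i$.

As shown in [3], the Jordan–Wielandt matrix $\left[\begin{smallmatrix}0&A\\A^T&0\end{smallmatrix}\right]$ can be put in the form (1.1), with Ritz values $\pm\theta_j$ and residual norms $\sqrt{(e_j^2+f_j^2)/2}$. Applying Theorem 1 to it gives bounds for all data, and these improve [3, Thm. 3]. They need not be optimal, because the Jordan–Wielandt matrix has additional structure, which we now use.

### 4.1. One residual block

For the randomized SVD we have $E=0$. Let $A_2$ have $N$ rows. Let $\mu_s^2$ and $\sigma_\ell^2$ be the eigenvalues of $A_2A_2^T$ and $AA^T$, respectively.

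**Theorem 3.** *Let $E=0$, and prescribe the $\theta_j$, $f_j$ and $\mu_s$. For $x>0$ with $x\notin\{\theta_1,\dots,\theta_k\}$, define*

$$p=\#\{j:\theta_j>x\},\qquad d_s=x^2-\mu_s^2,\qquad w_j=\frac{x^2f_j^2}{x^2-\theta_j^2}.$$

*Some matrix with these data has $\sigma_\ell\ge x$ if and only if $T_{\ell-p}(d,w)$ holds. Some such matrix has $\sigma_\ell\le x$ if and only if $T_{N+1-\ell+p}(-d,-w)$ holds.*

*If only $\|A_2\|_2\le\mu$ is known, then for $1\le i\le k$,*

$$\sigma_i\le\min_{J:\ t:=|J|-k+i\ge1}\left\|\begin{bmatrix}\widehat\Sigma_J&0\\f_J^T/\sqrt t&\mu\end{bmatrix}\right\|_2 . \tag{4.2}$$

*Equality is attainable whenever $A_2$ has more than $i$ rows and at least $i$ columns.*

*Proof.* Write $F_j=f_ju_j$. The Schur complement of $x^2I-\widehat\Sigma^2$ in $x^2I-AA^T$ is

$$x^2I-A_2A_2^T-FF^T-F\widehat\Sigma(x^2I-\widehat\Sigma^2)^{-1}\widehat\Sigma F^T=x^2I-A_2A_2^T-\sum_jw_ju_ju_j^T. \tag{4.3}$$

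The eliminated block has $p$ negative and $k-p$ positive eigenvalues. Lemma 3, applied to (4.3) and to its negative, gives the two equivalences.

To prove (4.2), replace $A_2A_2^T$ by $\mu^2I$ and pad it until $N>i$. Neither step decreases $\sigma_i$. By Lemma 4, $\sigma_i<x$ holds for all directions if and only if some admissible $J$ has $\theta_j<x$ for all $j\in J$ and $\sum_{j\in J}w_j<t(x^2-\mu^2)$. By (4.3) applied to the small matrix in (4.2), this says that its norm is less than $x$.

Finally, for $i<N$ the test involves only the $i$ smallest $d_s$. Equality is therefore attained as soon as $A_2$ has $i$ singular values equal to $\mu$. ∎

### 4.2. Two residual blocks

Let $x>0$ differ from all $\theta_j$, and let $p=\#\{j:\theta_j>x\}$. Subtract $xI$ from the Jordan–Wielandt matrix and eliminate the blocks $\left[\begin{smallmatrix}-x&\theta_j\\\theta_j&-x\end{smallmatrix}\right]$. Together these blocks have $p$ positive eigenvalues. Hence $\sigma_\ell\ge x$ if and only if the quadratic form

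$$Q(u,v)=2u^TA_2v-x\big(\|u\|_2^2+\|v\|_2^2\big)+\sum_j\frac{x(y_j^2+z_j^2)+2\theta_jy_jz_j}{x^2-\theta_j^2} \tag{4.4}$$

has at least $\ell-p$ nonnegative eigenvalues. Here $y_j=F_j^Tu$ and $z_j=E_j^Tv$.

The next theorem determines the largest possible $\sigma_i$ whenever that value is below $\theta_{i-1}$.

**Theorem 4.** *Prescribe the $\theta_j$, $e_j$, $f_j$ and the bound $\|A_2\|_2\le\mu$, where $A_2$ has at least two rows and two columns. Let $\theta_i<x<\theta_{i-1}$. For $\alpha,\beta\ge0$, define*

$$\phi_j(\alpha,\beta)=\max_{|y|\le f_j\alpha,\ |z|\le e_j\beta}\ \frac{x(y^2+z^2)+2\theta_jyz}{x^2-\theta_j^2}.$$

*Some matrix with these data has $\sigma_i\ge x$ if and only if*

$$\max_{\alpha,\beta\ge0,\ \alpha^2+\beta^2=1}\Big(2\mu\alpha\beta+\sum_j\phi_j(\alpha,\beta)\Big)\ge x. \tag{4.5}$$

*For $j\ge i$, the maximum defining $\phi_j$ is attained at $(y,z)=(f_j\alpha,\,e_j\beta)$. For $j<i$, it is attained at*

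$$y=\min(f_j\alpha,\ \theta_je_j\beta/x),\qquad z=-\min(e_j\beta,\ \theta_jf_j\alpha/x).$$

*Proof.* Here $p=i-1$, so $\sigma_i\ge x$ if and only if $Q(u,v)\ge0$ for some unit vector $(u,v)$. Given such a vector, set $\alpha=\|u\|_2$ and $\beta=\|v\|_2$. The Cauchy–Schwarz inequality then gives (4.5).

Conversely, take a maximizing pair in (4.5), and put $u=\alpha\mathbf e_1$, $v=\beta\mathbf e_1$ and $A_2=\mu\mathbf e_1\mathbf e_1^T$. Choose the first entries of $F_j$ and $E_j$ to attain $\phi_j$, and their second entries to give the prescribed norms. Then $Q(u,v)\ge0$.

The maximizer for $j\ge i$ is clear. For $j<i$ the denominator is negative. After changing the sign of $z$, we must maximize $2\theta_jyz-x(y^2+z^2)$ on a rectangle $[0,Y]\times[0,Z]$, with $\theta_j>x$. By symmetry assume $Y\le Z$. For fixed $y$ the best $z$ is $\min(Z,\theta_jy/x)$, which is at least $y$. At that point the derivative in $y$ is nonnegative, so $y=Y$ is optimal. ∎

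Now fix a simple $\theta_i>\mu$, and let $\epsilon=\max_j\{e_j,f_j\}\to0$. For $x$ near $\theta_i$, the sum in (4.5) equals $(f_i\alpha+e_i\beta)^2/(2(x-\theta_i))+O(\epsilon^2)$. The maximum of $(f_i\alpha+e_i\beta)^2/(x-2\mu\alpha\beta)$ on the unit circle is $(x(e_i^2+f_i^2)+2\mu e_if_i)/(x^2-\mu^2)$. It follows that

$$\max\,(\sigma_i-\theta_i)=\frac{\theta_i(e_i^2+f_i^2)+2\mu e_if_i}{2(\theta_i^2-\mu^2)}\,\big(1+O(\epsilon^2)\big).$$

The leading term in [3, Thm. 3] is larger by $\mu(e_i-f_i)^2/(2(\theta_i^2-\mu^2))$. For the randomized SVD it is too large by the factor $1+\mu/\theta_i$.

One would like a test like (3.1) that covers clusters here too. The next theorem shows that no polynomial-time test exists for real matrices unless $\mathrm P=\mathrm{NP}$.

**Theorem 5.** *Given rational numbers $\theta_j$, $e_j^2$, $f_j^2$ and $x$, it is NP-hard to decide whether some real matrix (4.1) with these data and $A_2=0$ has $\sigma_2\ge x$. This holds for any fixed size of $A_2$, and for arbitrarily small residuals.*

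*Proof.* We reduce from PARTITION [7], which asks whether positive integers $c_1,\dots,c_k$ can be split into two groups with equal sums. Fix a rational $x>1$, as close to $1$ as desired, and set

$$\gamma_j=\frac{c_j}{c_1+\dots+c_k},\qquad\theta_j=1,\qquad e_j^2=f_j^2=(x^2-1)\gamma_j .$$

Write $F_j=f_ju_j$ and $E_j=e_jv_j$ with unit vectors $u_j,v_j$. The matrix of (4.4) is $K-xI$, where

$$K=\sum_j\gamma_j\begin{bmatrix}x\,u_ju_j^T&u_jv_j^T\\v_ju_j^T&x\,v_jv_j^T\end{bmatrix}.$$

Since $x>1$, each summand is positive semidefinite with range $\operatorname{span}\{(u_j,0),(0,v_j)\}$. Also $\operatorname{tr}K=2x$. Hence $\sigma_2\ge x$ if and only if $K$ has rank two and both of its nonzero eigenvalues equal $x$.

Rank two forces all these ranges to coincide, that is, $u_j=\pm u_1$ and $v_j=\pm v_1$. On the common range $K$ has the matrix

$$\begin{bmatrix}x&s\\s&x\end{bmatrix},\qquad s=\sum_j\pm\gamma_j,$$

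and every choice of signs can occur. So $\sigma_2\ge x$ is attainable exactly when some choice gives $s=0$. ∎

## 5. Examples

The following values are computed directly from the formulas.

**Separated Ritz values.** Take $\theta=(0,1)$, $r_1^2=0.01$, $r_2^2=1.01$, $\mu_1=1.99$ and $N\ge2$. Corollary 2 gives $L_1=-0.01$. The table compares bounds on $\theta_1-\lambda_1$, with the Li–Li bounds evaluated in the worst case allowed by these data.

| Bound | Value |
|---|---|
| Li–Li, using $\Vert E\Vert_2$ | 0.423 |
| Li–Li, $1\times1$ block | 0.0250 |
| Haas–Nakatsukasa (1.2) | 0.0130 |
| Closed form (3.4) | 0.0101 |
| Optimal | 0.0100 |

**A cluster.** Take $k=101$, all $\theta_j=0$, $A_2\succeq I$, $r_1^2=100\eta$, and $r_j^2=\eta$ for $j\ge2$. Consider $\lambda_{51}$ to first order in $\eta$. The bound (1.2) does not apply. Bounds based on $\|E\|_2$ give at least $100\eta$, Kato's bound gives $51\eta$, and bounding the sum of the errors by $\|E\|_F^2/\mathrm{Gap}$ gives $3.92\eta$. By (3.5), the worst-case error is $2\eta$.

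**The other residuals cannot be ignored.** The matrix

$$A=\begin{bmatrix}0&0&\epsilon^2\\0&\epsilon^2&\epsilon\\\epsilon^2&\epsilon&1\end{bmatrix},\qquad k=2,$$

has $\det(A-xI)=x^2(1+\epsilon^2-x)-\epsilon^4(\epsilon^2-x)$. Its eigenvalues are $\pm\epsilon^3(1+o(1))$ and $1+o(1)$, whereas $r_1^2/\mathrm{Gap}_1=\epsilon^4$. So no bound $c\,r_i^2/\mathrm{Gap}_i$ with an absolute constant $c$ holds uniformly over clusters. This is true under any pairing, and even as $E\to0$.

## 6. Discussion and future directions

Theorem 1 settles the problem of bounding an individual eigenvalue of a symmetric matrix from the Ritz values, the residual norms and the spectrum of $A_2$. A better bound needs more information, such as the angles between residuals. Theorem 3 does the same for the randomized SVD.

Three questions remain open. First, for clustered singular values with two residual blocks we give valid bounds but not optimal ones. Theorem 5 obstructs an efficient exact solution over the reals, but it does not exclude close approximations or a solution over $\mathbb C$. Second, when the hypotheses of (1.2) fail, the eigenvalue nearest to $\theta_i$ may differ from the one paired with it, and we have not determined the worst-case distance to the nearest one. Third, we have not treated perturbations of the diagonal blocks, which arise in the generalized Nyström method and were proposed for study in [3].

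## References

1. C. Beattie, *Harmonic Ritz and Lehmann bounds*, Electron. Trans. Numer. Anal. 7 (1998), 18–39.
2. M. Fickus, J. Marks and M. J. Poteet, *A generalized Schur–Horn theorem and optimal frame completions*, arXiv:1408.2882.
3. I.-B. Haas and Y. Nakatsukasa, *Sharp error bounds for approximate eigenvalues and singular values from subspace methods*, arXiv:2506.01207.
4. N. Halko, P.-G. Martinsson and J. A. Tropp, *Finding structure with randomness*, SIAM Rev. 53 (2011), 217–288.
5. A. Horn, *Doubly stochastic matrices and the diagonal of a rotation matrix*, Amer. J. Math. 76 (1954), 620–630.
6. F. Hrobat and Y. Nakatsukasa, *Matrix perturbation theory in the tangent space of isospectral matrices*, arXiv:2602.22084.
7. R. M. Karp, *Reducibility among combinatorial problems*, in Complexity of Computer Computations, Plenum, 1972, 85–103.
8. T. Kato, *On the upper and lower bounds of eigenvalues*, J. Phys. Soc. Japan 4 (1949), 334–339.
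9. N. J. Lehmann, *Optimale Eigenwerteinschließungen*, Numer. Math. 5 (1963), 246–272.
10. C.-K. Li and R.-C. Li, *A note on eigenvalues of perturbed Hermitian matrices*, Linear Algebra Appl. 395 (2005), 183–190; revised with an appendix, arXiv:2508.08203.
11. R. Mathias, *Quadratic residual bounds for the Hermitian eigenvalue problem*, SIAM J. Matrix Anal. Appl. 19 (1998), 541–550.
12. E. Ovtchinnikov, *Cluster robust error estimates for the Rayleigh–Ritz approximation II: Estimates for eigenvalues*, Linear Algebra Appl. 415 (2006), 188–209.
13. B. N. Parlett, *The Symmetric Eigenvalue Problem*, SIAM, 1998.
14. L.-H. Zhang and R.-C. Li, *A sharp unitarily invariant norm bound for the off-diagonal block perturbation of a Hermitian matrix*, arXiv:2608.29009.
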